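\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ldimM}{\underline{\dim}_{M}}
\newcommand{\Hardy}{H^1_{\rm at,0}(\T^d)}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\title[Entropy and $H^1(\T^d)$-multipliers]{The $H^1(\T^d)$-multiplier norm of measures, Haar convolutions, and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Ohrysko, Wojciechowski, and Zawalski that the norm of a complex measure as a multiplier from $H^1(\T^d)$ to $L^1(\T^d)$ controls its mass on every set of lower Minkowski dimension less than $\beta<d$. The proof follows the entropy of the averages of a positive measure over a sliding box. Halving the box changes this entropy by at most the $L^1$ norm of the convolution with a Haar function, and a thin carrier forces the total change to be linear in the number of halvings. Complex measures are reduced to positive ones by multiplication by a bounded function. The argument covers all $d\ge1$ and $0<\beta<d$, produces testing atoms at infinitely many dyadic scales, and gives the explicit constant $2^{1-d}(1-\beta/d)$.
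\end{abstract}

\maketitle

\section{Introduction}
It has been known since the work of Wiener and Pitt \citep{wp} that a measure on the circle can have spectral values far from all of its Fourier coefficients. Zafran \citep{Zafran,Zaf2} studied this effect for multipliers and exhibited it for certain Bernoulli convolutions acting on $H^1$. Ohrysko, Wojciechowski, and Zawalski \citep{OWZ} found a geometric source of such examples in every dimension: a measure which charges a thin set has a large $H^1$-multiplier norm. This note derives their estimate from an elementary convexity inequality for $t\log t$.

Let $d\ge1$, and let $M(\T^d)$ be the space of complex Borel measures on $\T^d=\mathbb R^d/\mathbb Z^d$ with the total variation norm. We write $|E|$ for the Haar probability measure of $E$, and $T_\mu f=f*\mu$. All cubes have sides parallel to the axes. The lower Minkowski dimension of $A\subset\T^d$ is
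\begin{equation*}
 \ldimM A=\liminf_{\delta\downarrow0}\frac{\log N(A,\delta)}{\log(1/\delta)},
\end{equation*}
where $N(A,\delta)$ is the smallest size of a cover of $A$ by cubes of side $\delta$. As in \citep{OWZ}, for $0<\beta<d$ we set
\begin{equation*}
 c^{(d)}_\beta(\mu)=\sup\bigl\{|\mu|(A):A\text{ Borel},\ \ldimM A<\beta\bigr\}.
\end{equation*}

An atom is a function $a$ with integral zero which vanishes outside a cube $Q$ and satisfies $\|a\|_\infty\le|Q|^{-1}$. The mean-zero atomic Hardy space $\Hardy$ consists of the sums $\sum_j\lambda_ja_j$, with atoms $a_j$ and summable complex coefficients, normed by the infimum of $\sum_j|\lambda_j|$; see \citep{Stein}. Being an average of translations, $T_\mu$ acts on this space with norm at most $\|\mu\|$. We prove \citep[Theorem 1]{OWZ} in the following explicit form.

\begin{thm}[Main theorem]\label{thm:main}
Let $d\ge1$, $0<\beta<d$, and $\mu\in M(\T^d)$. Then
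\begin{equation}\label{eq:main}
 \|T_\mu:\Hardy\longrightarrow L^1(\T^d)\|
 \ge2^{1-d}\Bigl(1-\frac\beta d\Bigr)c^{(d)}_\beta(\mu),
\end{equation}
and the same bound holds for $T_\mu:\Hardy\to\Hardy$. Moreover, there are real functions $h_k$, $k\ge0$, independent of $\mu$ and $\beta$, such that $2^{1-d}h_k$ is an atom on a cube of side $2^{-\lfloor k/d\rfloor}$ and
\begin{equation}\label{eq:scales}
 \limsup_{k\to\infty}\|h_k*\mu\|_1\ge\Bigl(1-\frac\beta d\Bigr)c^{(d)}_\beta(\mu).
\end{equation}
In particular, the lower bound is realized by uniformly bounded multiples of atoms at infinitely many dyadic scales.
\end{thm}

The proof in \citep{OWZ} finds unbalanced dyadic cubes by a combinatorial ``mountain river'' lemma. It converts them into a convolution estimate by building a testing set and averaging over grids to control the mass near their boundaries. Hahn and phase decompositions then deal with signed and complex measures. Here we work with convolutions from the start, so no grid, family of cubes, or testing set has to be chosen. Lemma \ref{lem:entropy} treats a positive measure on a thin set by a telescoping sum. Lemma \ref{lem:domination} removes both the phase of a general measure and its mass outside the thin set. Apart from these two lemmas, only basic measure theory is used.

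The closest earlier argument is in \citep[Section 6.1]{OWZ} itself. There, following Hellman and Raviv \citep{HellmanRaviv} and Feder and Merhav \citep{FederMerhav}, entropy is telescoped along the fixed dyadic filtration of $[0,1)$ to bound the martingale differences of a positive measure from below. That estimate is applied to Walsh series and is kept separate from the multiplier theorem. We use the same scalar inequality and the same telescoping; in integrated form the inequality is Lin's bound for the Jensen--Shannon divergence \citep{Lin}. The entropy of a measure smoothed by a box is also a known tool: see Varj\'u \citep[Section 2.2]{Varju}, who identifies it with a grid-averaged entropy going back to Wang \citep{Wang}. Kittle \citep{Kittle} uses entropy to bound $L^1$ norms of convolutions with mean-zero kernels from above. Finally, Lemma \ref{lem:domination} is a standard approximation argument, modelled on the proof that the Rajchman property passes to absolutely continuous measures (see \citep{Lyons}). The contribution of this note is the observation that these ingredients give the whole multiplier theorem.

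The spectral results of \citep{OWZ} follow from Theorem \ref{thm:main} as they do in that paper. We recall the basic one.

\begin{cor}[Fractal survival criterion of \citep{OWZ}]\label{cor:survival}
Suppose that $\mu\in M(\T^d)$ and $0<\beta<d$ satisfy
\begin{equation*}
 \limsup_{m\to\infty}c^{(d)}_\beta(\mu^{*m})^{1/m}
 >\sup_{\xi\in\mathbb Z^d\setminus\{0\}}|\widehat\mu(\xi)|.
\end{equation*}
Then the spectrum of $T_\mu$ in the multiplier algebra of $\Hardy$ is not the closure of $\widehat\mu(\mathbb Z^d\setminus\{0\})$.
\end{cor}

Sections \ref{sec:entropy} and \ref{sec:hardy} contain the complete proof. Section \ref{sec:observations} recovers the particular test functions of \citep{OWZ} and shows that the constant in \eqref{eq:scales} is optimal for our sequence $(h_k)$.

\section{Dyadic boxes and entropy on \texorpdfstring{$\T^d$}{the torus}}\label{sec:entropy}
Starting from $R_0=[0,1)^d=\T^d$, halve the sides one at a time. Thus, for $k=dn+j$ with $n\ge0$ and $0\le j<d$, put
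\begin{equation*}
 R_k=[0,2^{-n-1})^j\times[0,2^{-n})^{d-j},
 \qquad v_k=2^{-n-1}e_{j+1},
\end{equation*}
where $e_1,\ldots,e_d$ is the standard basis. The box $R_k$ has measure $2^{-k}$ and is the disjoint union of $R_{k+1}$ and $R_{k+1}+v_k$. Its averaging kernel and its Haar function are
\begin{equation*}
 \varphi_k=2^k\chi_{R_k},
 \qquad h_k=2^k\bigl(\chi_{R_{k+1}}-\chi_{R_{k+1}+v_k}\bigr).
\end{equation*}
They satisfy $|h_k|=\varphi_k$, $\|h_k\|_1=1$, and
\begin{equation}\label{eq:halving}
 \varphi_k+h_k=\varphi_{k+1},
 \qquad \varphi_k-h_k=\varphi_{k+1}(\,\cdot-v_k).
\end{equation}
For $\mu\in M(\T^d)$ write
\begin{equation*}
 L(\mu)=\limsup_{k\to\infty}\|h_k*\mu\|_1.
\end{equation*}

\begin{lem}[Positive measures on thin sets]\label{lem:entropy}
If a finite positive measure $\nu$ is carried by a Borel set $A$ with $\ldimM A<\beta<d$, then
\begin{equation*}
 L(\nu)\ge\Bigl(1-\frac\beta d\Bigr)\|\nu\|.
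\end{equation*}
\end{lem}

\begin{proof}
We may assume that $\|\nu\|=1$. Let $\Phi(t)=t\log_2t$, with $\Phi(0)=0$. For real numbers $a,b$ with $|b|\le a$,
\begin{equation}\label{eq:convexity}
 \frac{\Phi(a+b)+\Phi(a-b)}2\le\Phi(a)+|b|.
\end{equation}
Indeed, both sides are even in $b$. On $[0,a]$ the left side is convex in $b$, the right side is affine, and they agree at $b=0$ and $b=a$.

Consider the bounded probability densities $f_k=\varphi_k*\nu$ and put $S_k=\int_{\T^d}\Phi(f_k)\,dx$. Since $f_0=1$, we have $S_0=0$. Apply \eqref{eq:convexity} with $a=f_k(x)$ and $b=h_k*\nu(x)$; here $|b|\le a$ because $|h_k|=\varphi_k$ and $\nu\ge0$. By \eqref{eq:halving}, $a+b=f_{k+1}(x)$ and $a-b=f_{k+1}(x-v_k)$. Integration in $x$ therefore gives
\begin{equation}\label{eq:increment}
 S_{k+1}\le S_k+\|h_k*\nu\|_1.
\end{equation}

Since $\ldimM A<\beta$, we have $N(A,\delta)\le\delta^{-\beta}$ along a sequence $\delta\to0$. Given such a $\delta$, define $n$ by $2^{-n}\le\delta<2^{-n+1}$. The set $E=\{f_{dn}>0\}$ lies in $A+[0,2^{-n})^d$, which is covered by at most $2^{\beta n}$ cubes of side $4\cdot2^{-n}$. Hence $|E|\le4^d2^{-(d-\beta)n}$, and Jensen's inequality on $E$ yields
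\begin{equation*}
 S_{dn}\ge|E|\,\Phi\Bigl(\frac1{|E|}\Bigr)=\log_2\frac1{|E|}\ge(d-\beta)n-2d.
\end{equation*}
Summing \eqref{eq:increment}, we find that for arbitrarily large $n$
\begin{equation*}
 \frac1{dn}\sum_{k=0}^{dn-1}\|h_k*\nu\|_1\ge\frac{S_{dn}}{dn}\ge1-\frac\beta d-\frac2n.
\end{equation*}
The upper limit of a sequence is at least that of its arithmetic means, so $L(\nu)\ge1-\beta/d$.
\end{proof}

\section{The Hardy estimate for complex measures}\label{sec:hardy}
At small scales, convolution with $h_k$ almost commutes with multiplication by a fixed function. This reduces the theorem to the positive case.

\begin{lem}[Multiplication by a bounded function]\label{lem:domination}
If $\mu\in M(\T^d)$ and $g$ is a complex Borel function with $|g|\le1$, then $L(g\mu)\le L(\mu)$.
\end{lem}

\begin{proof}
If $g$ is continuous, then the function
\begin{equation*}
 h_k*(g\mu)(x)-g(x)\,(h_k*\mu)(x)
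 =\int h_k(x-y)\bigl(g(y)-g(x)\bigr)\,d\mu(y)
\end{equation*}
has $L^1$ norm at most $\|\mu\|\sup_{x-y\in R_k}|g(y)-g(x)|$. This tends to zero by uniform continuity, and so $L(g\mu)\le L(\mu)$.

In general, given $\varepsilon>0$, Lusin's theorem provides a continuous $g_1$ with $|g_1|\le1$ and $\|g\mu-g_1\mu\|<\varepsilon$. As $\|h_k\|_1=1$, we get $L(g\mu)\le L(g_1\mu)+\varepsilon\le L(\mu)+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be a Borel set with $\ldimM A<\beta$. Take the polar decomposition $\mu=\omega|\mu|$, $|\omega|=1$, and put $g=\overline\omega\chi_A$. Then $g\mu$ is the restriction of $|\mu|$ to $A$, so Lemmas \ref{lem:domination} and \ref{lem:entropy} give
\begin{equation*}
 L(\mu)\ge L(g\mu)\ge\Bigl(1-\frac\beta d\Bigr)|\mu|(A).
\end{equation*}
The supremum over $A$ is \eqref{eq:scales}.

Let $n=\lfloor k/d\rfloor$. The function $h_k$ has integral zero, vanishes outside the cube $R_{dn}$ of side $2^{-n}$, and is bounded by $2^k\le2^{d-1}|R_{dn}|^{-1}$. Thus $2^{1-d}h_k$ is an atom, and \eqref{eq:scales} implies \eqref{eq:main}. Atoms have $L^1$ norm at most one, so $\|f\|_1\le\|f\|_{H^1_{\rm at,0}}$, and the bound for $T_\mu$ on $\Hardy$ follows. Finally, \eqref{eq:scales} shows that
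\begin{equation*}
 \|h_k*\mu\|_1\ge\frac12\Bigl(1-\frac\beta d\Bigr)c^{(d)}_\beta(\mu)
\end{equation*}
for infinitely many $k$, and hence at infinitely many scales $2^{-n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:survival}]
Following \citep{OWZ}, apply Theorem \ref{thm:main} to $T_\mu^m=T_{\mu^{*m}}$. By Gelfand's formula, the spectral radius of $T_\mu$ is at least $\limsup_mc^{(d)}_\beta(\mu^{*m})^{1/m}$. Some spectral value therefore has modulus larger than $\sup_{\xi\ne0}|\widehat\mu(\xi)|$.
\end{proof}

\section{Two observations on the test functions}\label{sec:observations}
Neither of the following remarks is needed for Theorem \ref{thm:main}.

\begin{rem}[Parent--child test functions]
The scale-by-scale statements in \citep[Section 3]{OWZ} use the functions
\begin{equation}\label{eq:parent-child}
 |Q|^{-1}\bigl(2^d\chi_{Q'}-\chi_Q\bigr),
\end{equation}
where $Q$ is a cube of side $2^{-n}$ and $Q'$ is one of its $2^d$ dyadic children. These statements also follow from \eqref{eq:scales}. Take $n=\lfloor k/d\rfloor$ and $Q=R_{dn}$. By \eqref{eq:halving},
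\begin{equation*}
 h_k=\tfrac12\bigl(\varphi_{k+1}-\varphi_{dn}\bigr)
 -\tfrac12\bigl(\varphi_{k+1}(\,\cdot-v_k)-\varphi_{dn}\bigr).
\end{equation*}
Both $R_{k+1}$ and $R_{k+1}+v_k$ are unions of children of $Q$, so each bracket is an average of functions \eqref{eq:parent-child}. One of these functions, say $h$, therefore satisfies $\|h*\mu\|_1\ge\|h_k*\mu\|_1$. For $d=1$, $h_k$ is itself the normalized Haar function needed for the frequency-localized results in \citep[Section 4]{OWZ}.
\end{rem}

\begin{rem}[Sharpness]\label{rem:sharp}
For the sequence $(h_k)$ above, the factor $1-\beta/d$ in \eqref{eq:scales} cannot be increased. Take integers $0<p<M$ with $p/M>1-\beta/d$. For $1\le i\le M$, let $Z_i$ be the set of positive integers congruent modulo $M$ to one of $i+1,\ldots,i+p$. Let $\mu_i$ be the law of
\begin{equation*}
 \sum_{m\ge1,\ m\notin Z_i}2^{-m}X_m,
\end{equation*}
where the $X_m$ are independent and uniform on $\{0,1\}^d$, and put $\mu=M^{-1}\sum_i\mu_i$. The support of $\mu$ is covered by $O(2^{d(1-p/M)n})$ cubes of side $2^{-n}$, so $c^{(d)}_\beta(\mu)=1$.

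Fix $r\ge1$ and let $n=\lfloor k/d\rfloor\ge r$. For all but at most $p+r$ indices $i$, the set $Z_i$ misses $\{n-r+2,\ldots,n+1\}$. In that case the uniform measure $u$ on $\{0,v_k,\ldots,(2^r-1)v_k\}$ is a convolution factor of $\mu_i$. Since $h_k=\frac12\varphi_{k+1}*(\delta_0-\delta_{v_k})$, we obtain
\begin{equation*}
 \|h_k*\mu_i\|_1\le\tfrac12\|(\delta_0-\delta_{v_k})*u\|\le2^{-r}.
\end{equation*}
Hence $L(\mu)\le(p+r)/M+2^{-r}$. Now let $M\to\infty$ with $p/M\to1-\beta/d$, and then let $r\to\infty$.
\end{rem}

\section{Open problems}
Two questions about the main theorem, raised in \citep[Section 7]{OWZ}, are not settled by this note.
\begin{enumerate}
 \item What is the order of the best constant in \eqref{eq:main} as $\beta\uparrow d$? By Theorem \ref{thm:main} it is at least a multiple of $d-\beta$. Remark \ref{rem:sharp} gives no matching upper bound, since it concerns only the functions $h_k$.
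 \item Does the theorem have an analogue for Hausdorff dimension? Dimension enters the proof only through the lower bound for $S_{dn}$, which uses covers by cubes of a single size.
\end{enumerate}

\end{document}
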